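\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Parameter-Free $\omega$-Effect from the Tidal Field of a Graviton State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\omega$-effect is the appearance of an exchange-symmetric component in the antisymmetric state of two neutral kaons. Mavromatos and Sarkar recently attributed such a component to squeezed gravitons, by means of a one-graviton $K_S$--$K_L$ vertex of undetermined strength. That vertex vanishes for real gravitons. We identify the interaction that takes its place, and we calculate it. It is quadratic in the Weyl tensor, and arises because tidal forces deform the two-meson cloud of the kaon. At leading order in chiral perturbation theory its coefficient is finite and is fixed by the $K_S$ width and the meson masses. We obtain the two-kaon state, to second order in the gravitational field, for any state of a graviton beam and for any graviton state that commutes with the total helicity. The second class contains the multimode squeezed states of opposite-helicity pairs. For slowly varying fields the result is $\omega\simeq3.3\times10^{-4}\,e^{i122^\circ}(\W_1-\W_2)/m_K^4$, where $\W_a$ is the mean Bel--Robinson superenergy density in the rest frame of kaon $a$. No adjustable parameter enters. Squeezing turns out to be neither necessary nor sufficient, CPT is not violated, and resonance can increase the $K_SK_S$ admixture by at most a factor of $1.4$. A wave of strain $10^{-25}$ at $100$~Hz gives $|\omega|\simeq3\times10^{-138}$.
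\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If quantum gravity turns pure states of matter into mixed ones, the CPT operator of the matter sector may cease to exist in its usual form~\cite{Wald}. Entangled neutral kaons offer a way to look for this. Charge conjugation requires the pair from a $\phi$ decay to be in the state
\begin{equation}
|A\rangle=\frac1{\sqrt2}\bigl(|K_SK_L\rangle-|K_LK_S\rangle\bigr),
\end{equation}
where the two entries refer to the two kaon momenta. Bernab\'eu, Mavromatos and Papavassiliou~\cite{BMP} proposed that an ill-defined CPT operator would replace it by
\begin{equation}
|A\rangle+\frac{\omega}{\sqrt2}\bigl(|K_SK_S\rangle-|K_LK_L\rangle\bigr).
\label{eq:omegadef}
\end{equation}
The KLOE data are consistent with $\omega=0$, with an uncertainty of a few times $10^{-4}$~\cite{KLOE}.

In the D-particle foam model of Ref.~\cite{BMS}, $\omega$ arises from a stochastic, flavour-changing metric whose variance is a free parameter. Mavromatos and Sarkar~\cite{MS} have sought to derive it instead from ordinary gravitons, in the squeezed state emitted by an axion cloud around a Kerr black hole~\cite{DMSV,DMS}. They couple each graviton supermode linearly to a kaon operator $X$, and find
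\begin{equation}
\omega(t)=-\frac12\sum_\alpha g^{(1)}_\alpha g^{(2)}_\alpha\,e^{i\phi_\alpha}\sinh r_\alpha\cosh r_\alpha\;\mathcal C_{AS}\,
\frac{\bigl(1-e^{-i(\Omega_\alpha-\Delta E)t}\bigr)^2}{(\Omega_\alpha-\Delta E)^2}.
\label{eq:MS}
\end{equation}
Here $r_\alpha$, $\phi_\alpha$ and $\Omega_\alpha$ are the squeezing amplitude, phase and frequency of a supermode, and $\Delta E$ is the kaon splitting. The couplings $g^{(a)}_\alpha$ and the flavour factor $\mathcal C_{AS}$ are not evaluated. They conclude that squeezing is necessary and sufficient for the effect, and leave open whether resonance and large occupation numbers could make it observable.

As noted in Ref.~\cite{MS}, $\mathcal C_{AS}$ vanishes unless $X$ connects $K_S$ to $K_L$. A single real graviton, however, cannot connect two spinless states of different mass. This selection rule is well known, and Matsui~\cite{Matsui} has recently discussed it in detail for stable levels. It holds for the kaons too, so that Eq.~\eqref{eq:MS} is zero. This leaves the question of whether gravitons produce an $\omega$-effect at all, and if so how large it is.

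We show that they do, and we compute it within the Standard Model. The leading interaction involves two gravitons. It shifts the complex mass of the CP-even kaon by $\chi\W$, where $\W$ is the Bel--Robinson superenergy density and $\chi$ is a constant that we calculate. The shift changes the CP-violating mixing parameter $\eps$. Since $\W$ depends on the velocity of the observer, the two kaons acquire different values of $\eps$, and for slowly varying fields the difference is
\begin{equation}
\omega=\frac{\eps\,\chi}{\lambda_L-\lambda_S}\,(\W_1-\W_2),
\qquad
\chi\simeq(-0.059+0.084\,i)\,\frac{\Gamma_S}{m_K^4},
\label{eq:intro}
\end{equation}
with $\lambda_{S,L}=m_{S,L}-\frac i2\Gamma_{S,L}$. To our knowledge this is the first calculation of an $\omega$-effect from gravitons that contains no unknown coupling.

The calculation draws on several earlier ideas. Tidal response is described by the worldline operators of Refs.~\cite{GR,BDF}. Hollowood and Shore~\cite{HS} expressed the one-loop self-energy of a scalar in a plane wave through the Van Vleck determinant, and we start from their representation. The loop is finite for the same reason as the one for $K_S\to\gamma\gamma$~\cite{DE,Goity}. That a momentum-dependent dressing of the two eigenstates produces the structure \eqref{eq:omegadef} was observed in Ref.~\cite{BMS}. What is new here is the tidal mass matrix of the kaon, and the two-kaon state that follows from it.

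Section~\ref{sec:gravitons} describes the graviton states and their tidal field. Section~\ref{sec:interaction} constructs the interaction and determines $\chi$. The main result, Eq.~\eqref{eq:main}, is derived in Section~\ref{sec:omega}. Section~\ref{sec:factory} applies it to a $\phi$-factory and discusses its range of validity, and Section~\ref{sec:conclusions} concludes. The loop calculation is given in three Appendices.

\section{Graviton States and Their Tidal Field}
\label{sec:gravitons}

\subsection{The curvature seen by a moving kaon}

We use the signature $(-,+,+,+)$, set $\hbar=c=1$, and write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. The kaons move in vacuum, where the Riemann tensor equals the Weyl tensor $C_{\mu\nu\rho\sigma}$. Along a geodesic $x(\tau)$ its electric and magnetic parts are
\begin{equation}
E_{\mu\nu}=C_{\mu\rho\nu\sigma}\,\dot x^\rho\dot x^\sigma,\qquad
B_{\mu\nu}={}^*C_{\mu\rho\nu\sigma}\,\dot x^\rho\dot x^\sigma .
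\end{equation}
In the rest frame both are symmetric, traceless spatial tensors. With $E\cdot B=E_{ij}B_{ij}$, the scalars quadratic in them are spanned by
\begin{equation}
\W=E\cdot E+B\cdot B,\qquad
\mathcal J=E\cdot E-B\cdot B,\qquad
\mathcal P=E\cdot B .
\label{eq:scalars}
\end{equation}
The last two are multiples of the Kretschmann and Pontryagin invariants, and do not depend on the velocity. The first is the Bel--Robinson tensor contracted four times with $\dot x^\mu$.

For the quantised linear field, the positive-frequency part of a helicity mode obeys $B=\mp iE$. We label the two cases $R$ and $L$. If $e^I_{ij}$ is the mode function of $E_{ij}$ that multiplies the annihilation operator $a_I$, then
\begin{equation}
Q\equiv\tfrac12(E+iB)=\sum_{I\in R}e^I a_I+\sum_{J\in L}e^{J*}a_J^\dagger ,
\end{equation}
and
\begin{equation}
\W=4:\!Q^\dagger\cdot Q\!:\,,\qquad
\mathcal J+2i\mathcal P=4:\!Q\cdot Q\!:\,.
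\end{equation}

It follows that $\langle\mathcal J\rangle=\langle\mathcal P\rangle=0$ in two large classes of states.
\begin{enumerate}
\item[(a)] \emph{All gravitons travel in one direction.} The occupied part of $Q_{ij}$ is then proportional to $m_im_j$, where $\mathbf m$ is a circular polarisation vector, and $\mathbf m\cdot\mathbf m=0$. This describes any radiation received from a distant source.
\item[(b)] \emph{The density matrix commutes with $N_R-N_L$}, the difference of the two helicity occupation numbers. This operator rotates the phase of $Q$, so $\langle Q\cdot Q\rangle=0$. The directions of the gravitons are unrestricted.
\end{enumerate}
In neither class need the state be pure, Gaussian or stationary. We assume only that $\langle\W\rangle$ is finite.

\subsection{Squeezed supermodes and classical noise}
\label{sec:supermodes}

The dominant channel of the axion cloud creates pairs of opposite helicity~\cite{MS,DMS}. The corresponding state,
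\begin{equation}
|\Psi\rangle=\exp\Bigl[\sum_{I\in R,\,J\in L}\mathcal G_{IJ}\,a_I^\dagger a_J^\dagger-{\rm h.c.}\Bigr]|0\rangle ,
\end{equation}
belongs to class (b). Take the singular-value decomposition $\mathcal G_{IJ}=\sum_\alpha\mathsf U_{I\alpha}r_\alpha\mathsf V_{J\alpha}$, and define $b^\dagger_\alpha=\sum_I\mathsf U_{I\alpha}a_I^\dagger$ and $c^\dagger_\alpha=\sum_J\mathsf V_{J\alpha}a_J^\dagger$. The Takagi supermodes of Ref.~\cite{MS} are $(b_\alpha\pm c_\alpha)/\sqrt2$, up to phases. The non-zero correlators are
\begin{equation}
\langle b_\alpha^\dagger b_\alpha\rangle=\langle c_\alpha^\dagger c_\alpha\rangle=\sinh^2r_\alpha,\qquad
\langle b_\alpha c_\alpha\rangle=\sinh r_\alpha\cosh r_\alpha ,
\end{equation}
and the conjugate of the last. In terms of the mode functions $R_\alpha=\sum_I\mathsf U_{I\alpha}e^I$ and $L_\alpha=\sum_J\mathsf V_{J\alpha}e^J$,
\begin{align}
\langle\W\rangle
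&=4\sum_\alpha\Bigl[\sinh^2r_\alpha\bigl(|R_\alpha|^2+|L_\alpha|^2\bigr)+2\sinh r_\alpha\cosh r_\alpha\,{\rm Re}\,R_\alpha\cdot L_\alpha\Bigr]
\label{eq:Wsq}\\
&=4\sum_\alpha\sinh^2r_\alpha\,|R_\alpha+L_\alpha^*|^2+4\sum_\alpha\bigl(1-e^{-2r_\alpha}\bigr)\,{\rm Re}\,R_\alpha\cdot L_\alpha .
\label{eq:Wsplit}
\end{align}
We have not assumed that a supermode has a sharp frequency.

The first sum in Eq.~\eqref{eq:Wsplit} is reproduced exactly by classical noise, namely by coherent states with $b_\alpha=z_\alpha$ and $c_\alpha=z_\alpha^*$, where the $z_\alpha$ are independent complex Gaussian variables of variance $\sinh^2r_\alpha$. The second sum is the non-classical remainder, and its coefficients stay bounded as $r_\alpha\to\infty$. This is an instance of the general difficulty of telling highly occupied graviton states from classical ones~\cite{CDR}.

\section{The Kaon--Graviton Interaction}
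\label{sec:interaction}

\subsection{Absence of a one-graviton transition}
\label{sec:nogo}

In flat spacetime a kaon evolves in its proper time with the usual non-Hermitian $2\times2$ Hamiltonian $H_0$. We write its eigenvectors as
\begin{equation}
|K_S\rangle\propto|K_1\rangle+\eps|K_2\rangle,\qquad
|K_L\rangle\propto|K_2\rangle+\eps|K_1\rangle ,
\end{equation}
where $K_1$ is CP-even and $K_2$ is CP-odd, and we set $\Delta\lambda=\lambda_L-\lambda_S$. The phase convention is the one in which the isospin-zero $K\to\pi\pi$ amplitude has no weak phase. We neglect direct CP violation, so that $\eps=\eta_{+-}$.

Now let the gravitational field vary slowly on hadronic scales. In a frame falling freely with the kaon, it can enter the Hamiltonian only through $E_{ij}$, $B_{ij}$ and their derivatives~\cite{GR,BDF}. The kaon has no spin, so each term must be a rotational scalar. At linear order the vacuum Bianchi identities set the divergences of $E$ and $B$ to zero and turn their curls into time derivatives. Every linear term thus reduces to time derivatives of a symmetric traceless tensor of rank at least two. None of these is a scalar, and so there is no linear term. The argument does not use Hermiticity, and it applies to the decay matrix as well as to the mass matrix.

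At linear order, therefore, a graviton affects the flavour state only by changing the proper time. That change acts through $H_0$, which already contains the weak interactions and is diagonal in $K_S$ and $K_L$. The transition coefficients $c_\pm$ of Ref.~\cite{MS} are zero, and so is Eq.~\eqref{eq:MS}.\footnote{There is also an algebraic obstruction. For any $2\times2$ matrix, $(X\otimes X)|A\rangle=(\det X)|A\rangle$. In particular the operators $\sigma_\pm\otimes\sigma_\pm$, which carry the resonant phase in the derivation of Eq.~\eqref{eq:MS}, annihilate $|A\rangle$.}

\subsection{The two-graviton Hamiltonian}

At second order, and with no further derivatives, Eq.~\eqref{eq:scalars} gives
\begin{equation}
H(\tau)=H_0+V(\tau),\qquad
V=\mathsf C_{W}\,\W+\mathsf C_J\,\mathcal J+\mathsf C_P\,\mathcal P ,
\label{eq:V}
\end{equation}
where the $\mathsf C$'s are constant complex $2\times2$ matrices. The same local vertex describes the absorption, emission and scattering of gravitons, so it can be fixed in a classical background. Contracting its two gravitons gives a vacuum loop, which by Lorentz invariance only renormalises $H_0$. This is why the operators are normal ordered.

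Only $\mathsf C_W$ is needed for the states (a) and (b). It can be read off from a plane wave, in which $\mathcal J=\mathcal P=0$.

\subsection{The tidal coefficient from meson loops}
\label{sec:chi}

We use three-flavour chiral perturbation theory, minimally coupled to gravity, with isospin symmetry and octet dominance of the $\Delta S=1$ interaction~\cite{KMW,Review}. As usual, the curvature counts as $O(p^2)$~\cite{DL}. A local operator that contributes to $\mathsf C_W$ must contain two Weyl tensors and four derivatives of the kaon fields, and is therefore $O(p^8)$. The leading contribution comes instead from one-loop diagrams, at $O(p^4)$, and has no counterterm. There are two kinds of such diagram.

\paragraph{Tadpoles.} Here the external momentum does not flow through the loop, and it enters the vertex at most twice. Since $\W$ is of rank four in that momentum, tadpoles cannot contribute to $\mathsf C_W$. This removes, in particular, all loops built on the short-distance $\Delta S=2$ operator.

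\paragraph{Bubbles.} These need two cubic vertices. The lowest-order strong Lagrangian has none, so both are weak. Two $\Delta S=0$ vertices give a multiple of the unit matrix, by strangeness conservation and CPT. One $\Delta S=0$ and one $\Delta S=1$ vertex cannot connect two neutral kaons. For the $\Delta S=1$ vertices, Appendix~\ref{app:vertices} shows that in any metric the couplings of a neutral kaon reduce, up to tadpoles, to
\begin{equation}
\mathcal L_3=-\frac g2\,K_1\Bigl(\vec\pi^{\,2}+\frac2{\sqrt3}\,\pi^0\eta+\frac13\,\eta^2\Bigr).
\label{eq:L3}
\end{equation}
Only $K_1$ appears. The constant $g$ is fixed by the width,
\begin{equation}
\Gamma_S=\frac{3g^2\beta}{32\pi m_K},\qquad\beta=\sqrt{1-4m_\pi^2/m_K^2}.
\label{eq:width}
\end{equation}

In flat spacetime the bubbles shift the squared mass of $K_1$ by $\Sigma(m_K^2)$, where, up to a constant,
\begin{gather}
\Sigma(s)=\frac{g^2}{16\pi^2}\int_0^1d\xi\,\Bigl[\frac32\ln\mathcal D_{\pi\pi}+\frac13\ln\mathcal D_{\pi\eta}+\frac1{18}\ln\mathcal D_{\eta\eta}\Bigr],
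\label{eq:Sigma}\\
\mathcal D_{ab}=(1-\xi)m_a^2+\xi m_b^2-\xi(1-\xi)s-i0 .
\end{gather}
Appendix~\ref{app:wave} evaluates the same bubbles in a plane wave. There is no term linear in the curvature, in agreement with Section~\ref{sec:nogo}. The quadratic term is determined by the fourth derivative of the flat-space function,
\begin{equation}
\delta\Sigma=\frac1{45}\,m_K^4\,\Sigma''''(m_K^2)\;\W .
\label{eq:dSigma}
\end{equation}
Dividing by $2m_K$ gives the shift of the complex mass. Hence, up to a multiple of the unit matrix,
\begin{equation}
\boxed{\;
\mathsf C_W=\chi\,|K_1\rangle\langle K_1|,\qquad
\chi=\frac{m_K^3}{90}\,\Sigma''''(m_K^2)
=-\frac{\Gamma_S}{15\pi\beta\,m_K^4}\Bigl(I_{\pi\pi}+\frac29I_{\pi\eta}+\frac1{27}I_{\eta\eta}\Bigr).\;}
\label{eq:chi}
\end{equation}
The last form uses Eq.~\eqref{eq:width} and the dimensionless integrals
\begin{equation}
I_{ab}=\int_0^1d\xi\,\biggl[\frac{\xi(1-\xi)\,s}{\mathcal D_{ab}}\biggr]^4_{s=m_K^2}.
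\label{eq:Iab}
\end{equation}
They are evaluated in Appendix~\ref{app:integrals}. For $m_K=497.6$~MeV and $m_\pi=138.0$~MeV the bracket in Eq.~\eqref{eq:chi} is $2.31-3.29\,i$, which gives the value of $\chi$ in Eq.~\eqref{eq:intro}. Its imaginary part comes from the two-pion channel alone. That part is non-zero for every $0<m_\pi<m_K/2$, by Eq.~\eqref{eq:Ipipi}.

\section{Derivation of the $\omega$ Parameter}
\label{sec:omega}

\subsection{Evolution of the pair and the main result}

As in Ref.~\cite{MS}, we start from $|A\rangle\langle A|\otimes\rho_{\rm grav}$ and ask what the subsequent evolution produces. We follow each kaon for the same proper time $\tau$.

The perturbation $V$ is already of order $h^2$. To this order we need it only once, and on the unperturbed worldlines. The trace over the gravitons then replaces $V$ by its expectation value. The reduced density matrix of the undecayed pair is $|\psi\rangle\langle\psi|+O(h^3)$, with
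\begin{gather}
|\psi(\tau)\rangle=e^{-i(\lambda_S+\lambda_L)\tau}\bigl(1+Y_1\otimes\mathbf 1+\mathbf 1\otimes Y_2\bigr)|A\rangle ,\\
Y_a=-i\int_0^\tau d\tau'\,e^{-iH_0(\tau-\tau')}\,\langle V_a(\tau')\rangle\,e^{iH_0(\tau-\tau')} .
\end{gather}
Here $V_a$ is evaluated at the position and velocity of kaon $a$.

For every $2\times2$ matrix $Z$ one has $(Z\otimes\mathbf 1+\mathbf 1\otimes Z)|A\rangle=(\tr Z)|A\rangle$. Apart from the normalisation, only the difference $Y=Y_1-Y_2$ therefore matters. Let $Y_{ij}$ be the coefficient of $|K_i\rangle$ in $Y|K_j\rangle$. Then
\begin{equation}
\sqrt2\,(Y\otimes\mathbf 1)|A\rangle=Y_{SS}|K_SK_L\rangle-Y_{LL}|K_LK_S\rangle-Y_{SL}|K_SK_S\rangle+Y_{LS}|K_LK_L\rangle ,
\end{equation}
so that
\begin{equation}
|\psi\rangle\propto|A\rangle+\frac1{\sqrt2}\Bigl[\omega_S|K_SK_S\rangle-\omega_L|K_LK_L\rangle+\omega_0\bigl(|K_SK_L\rangle+|K_LK_S\rangle\bigr)\Bigr],
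\label{eq:state}
\end{equation}
with $\omega_S=-Y_{SL}$, $\omega_L=-Y_{LS}$ and $\omega_0=\frac12(Y_{SS}-Y_{LL})$. Both $|K_SK_S\rangle-|K_LK_L\rangle$ and $|K_SK_L\rangle+|K_LK_S\rangle$ are used as the symmetric state in Ref.~\cite{MS}, and Eq.~\eqref{eq:state} covers both.

So far the graviton state is arbitrary. In the classes (a) and (b), $\langle V\rangle=\chi\langle\W\rangle\,|K_1\rangle\langle K_1|$ up to a multiple of the unit matrix, which drops out. The projector in the $(K_S,K_L)$ basis is
\begin{equation}
|K_1\rangle\langle K_1|=\frac1{1-\eps^2}\begin{pmatrix}1&\eps\\-\eps&-\eps^2\end{pmatrix}.
\end{equation}
We write $\delta\W(\tau)=\langle\W_1(\tau)\rangle-\langle\W_2(\tau)\rangle$ and drop relative corrections of order $\eps^2$. The main result is
\begin{equation}
\boxed{\;
\begin{aligned}
\omega_S(\tau)&=+i\,\eps\chi\int_0^\tau d\tau'\,e^{+i\Delta\lambda(\tau-\tau')}\,\delta\W(\tau'),\\
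\omega_L(\tau)&=-i\,\eps\chi\int_0^\tau d\tau'\,e^{-i\Delta\lambda(\tau-\tau')}\,\delta\W(\tau'),\\
\omega_0(\tau)&=-\frac i2\,\chi\int_0^\tau d\tau'\,\delta\W(\tau'),
\end{aligned}\;}
\label{eq:main}
\end{equation}
with $\chi$ given by Eq.~\eqref{eq:chi}. Inserting Eq.~\eqref{eq:Wsq} turns it into a sum over supermodes, which replaces Eq.~\eqref{eq:MS}.

\paragraph{Gauge invariance.} The linearised curvature about flat spacetime is gauge invariant, and hence so is Eq.~\eqref{eq:main}. One might instead read the state at a common laboratory time, for which $\tau_1-\tau_2=O(h)$. This adds $i\tan[\Delta\lambda(\tau_1-\tau_2)/2]$ to $\omega_0$, exactly as unequal proper times do in flat spacetime. Its fluctuations give the known dephasing of a clock by gravitons~\cite{KY}. It leaves $\omega_S$ and $\omega_L$ unchanged at order $h^2$.

\paragraph{Loss of the EPR zero.} The amplitude for both kaons to be $K_1$, which governs simultaneous two-pion decays, vanishes for $|A\rangle$. For the state \eqref{eq:state} it is proportional to $\omega_S+2\eps\,\omega_0-\eps^2\omega_L$. This is generally non-zero, so the effect is not an artefact of the basis.

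\paragraph{Other graviton states.} Outside the classes (a) and (b), one must add to $Y$ the terms in $\mathsf C_J$ and $\mathsf C_P$, which we have not calculated. Since $\mathcal J$ and $\mathcal P$ are independent of the velocity, they differ between the kaons only through their gradients. For gravitons of frequency $\Omega$ these differences carry a factor $\Omega\tau$, which $\delta\W$ does not. At the axion-cloud scale $\Omega\sim10^{-12}$~eV~\cite{DMS}, and for $\tau\sim1/\Gamma_S$, this factor is about $10^{-7}$.

\subsection{Slowly varying fields and the limit on resonant growth}

If $\delta\W$ is constant during the flight of the kaons, Eq.~\eqref{eq:main} gives
\begin{equation}
\omega_S=\omega\bigl(e^{i\Delta\lambda\tau}-1\bigr),\qquad
\omega_L=\omega\bigl(e^{-i\Delta\lambda\tau}-1\bigr),\qquad
\omega\equiv\frac{\eps\chi}{\Delta\lambda}\,\delta\W .
\label{eq:static}
\end{equation}
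The exponentials are precisely the free evolution of the admixture in Eq.~\eqref{eq:omegadef}.

The constant terms have a simple origin. The eigenstates of kaon $a$ in the field are $K_S+\delta\eps_aK_L$ and $K_L+\delta\eps_aK_S$, with $\delta\eps_a=\eps\chi\langle\W_a\rangle/\Delta\lambda$. The constants convert $|A\rangle$ into the antisymmetric combination of these eigenstates. Written in terms of the states that actually propagate, the initial state therefore has the form \eqref{eq:omegadef}, with $\omega=\delta\eps_1-\delta\eps_2$.

The measured values~\cite{PDG} are $\eps=2.228\times10^{-3}e^{i43.5^\circ}$ and $\Delta\lambda=(0.474+0.499\,i)\,\Gamma_S$. The width cancels between $\chi$ and $\Delta\lambda$, and
\begin{equation}
\boxed{\;\omega\simeq3.3\times10^{-4}\,e^{i122^\circ}\;\frac{\langle\W_1\rangle-\langle\W_2\rangle}{m_K^4}.\;}
\label{eq:number}
\end{equation}

For an arbitrary time dependence, $|e^{i\Delta\lambda(\tau-\tau')}|=e^{-{\rm Im}\Delta\lambda\,(\tau-\tau')}$, and so
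\begin{equation}
|\omega_S(\tau)|\le\frac{|\eps\chi|}{{\rm Im}\,\Delta\lambda}\,\sup|\delta\W|\simeq4.6\times10^{-4}\,\frac{\sup|\delta\W|}{m_K^4}
\label{eq:bound}
\end{equation}
at all times. At a given peak value of $\delta\W$, no choice of spectrum or squeezing phases can make $|\omega_S|$ exceed the static value \eqref{eq:number} by more than the factor $|\Delta\lambda|/{\rm Im}\,\Delta\lambda\simeq1.4$.

\section{Application to a $\phi$-Factory}
\label{sec:factory}

\subsection{A squeezed beam}

Let the $\phi$ be at rest, and let kaon 1 move with speed $v\simeq0.217$ and Lorentz factor $\gamma$ at an angle $\theta$ to a graviton beam along the $z$ axis. The Doppler factors of the two kaons are $D_{1,2}=\gamma(1\mp v\cos\theta)$. By Eq.~\eqref{eq:Wwave},
\begin{equation}
\langle\W_a\rangle=D_a^4\,\bigl\langle:\!\ddot h_+^2+\ddot h_\times^2\!:\bigr\rangle ,
\end{equation}
evaluated at $t-z=D_a\tau$.

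Consider one pair of opposite-helicity modes of frequency $\Omega$, with squeezing amplitude $r$. Let $h_0^2$ be the time average of $\langle:\!h_+^2+h_\times^2\!:\rangle$, which is proportional to $\sinh^2r$. Equation~\eqref{eq:Wsq} becomes
\begin{equation}
\langle\W_a\rangle=D_a^4\,\Omega^4h_0^2\,\bigl[1+\coth r\,\cos(2\Omega D_a\tau+\varphi)\bigr],
\end{equation}
where $\varphi$ is the phase of the modulation at the moment of production. Then
\begin{gather}
\omega_S(\tau)=\eps\chi\,\Omega^4h_0^2\sum_{a=1,2}(-1)^{a+1}D_a^4\Bigl\{F(0)+\tfrac12\coth r\,\bigl[e^{i\varphi}F(2\Omega D_a)+e^{-i\varphi}F(-2\Omega D_a)\bigr]\Bigr\},
\label{eq:beam}\\
F(\nu)=\frac{e^{i\nu\tau}-e^{i\Delta\lambda\tau}}{\nu-\Delta\lambda}.
\end{gather}
This differs from Eq.~\eqref{eq:MS} in three respects.

\paragraph{Squeezing is neither necessary nor sufficient.} The term $F(0)$ comes from the normal correlator, and is present for a thermal beam. Conversely, $\delta\W=0$ in any state that is invariant under inversion through the decay point, however strongly it is squeezed. The effect also vanishes for an isotropic thermal bath at rest, in agreement with Ref.~\cite{BMS}. The non-classical feature of Eq.~\eqref{eq:beam} is the modulation depth $\coth r>1$. In a mixture of coherent states $\langle\W\rangle\ge0$, so the depth cannot exceed one.

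\paragraph{The resonance involves a pair of gravitons.} It lies at $2\Omega D_a=m_L-m_S$, about half the frequency in Eq.~\eqref{eq:MS}. It is limited by Eq.~\eqref{eq:bound}.

\paragraph{The effect depends on direction.} At low frequency the time average of $\omega$ is proportional to
\begin{equation}
D_1^4-D_2^4=-8\gamma^4v\cos\theta\,(1+v^2\cos^2\theta),
\end{equation}
which is odd in $\cos\theta$. The $P$-wave amplitude of the $\phi$ decay is also odd in the kaon direction. The $K_SK_S$ amplitude is therefore even, and Bose symmetry is respected.

\subsection{Numerical estimates}

At $\theta=0$ one has $|D_1^4-D_2^4|\simeq2.0$. For $\Omega\ll\Gamma_S$ the time-averaged effect is then
\begin{equation}
|\omega|\simeq6.6\times10^{-4}\,h_0^2\Bigl(\frac{\Omega}{m_K}\Bigr)^4
\simeq3\times10^{-138}\Bigl(\frac{h_0}{10^{-25}}\Bigr)^2\Bigl(\frac{\Omega/2\pi}{100\ {\rm Hz}}\Bigr)^4 .
\end{equation}
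The reference values are those of Ref.~\cite{MS}. If a strongly squeezed beam is tuned to the resonance of either kaon, at about $0.4$~GHz, Eq.~\eqref{eq:bound} gives $|\omega_S|\lesssim10^{-60}h_0^2$.

This answers, in the negative, the question of observability raised in Ref.~\cite{MS}. Large occupation numbers are already counted in $h_0$, and even a strain of order one would not suffice at resonance. By Eq.~\eqref{eq:number}, reaching $|\omega|\sim10^{-4}$ would take a curvature radius comparable to the Compton wavelength of the kaon.

\subsection{Range of validity}

The value of $\chi$ is a leading-order chiral result. We have not calculated the next order, which includes $\pi\pi$ rescattering and may be sizeable. The dependence on $\delta\W$ and the time kernels in Eq.~\eqref{eq:main} follow from Eq.~\eqref{eq:V} and do not rely on the chiral expansion.

We have omitted operators with further derivatives of the curvature. They are suppressed by $\Omega/m_K$, but a parity-violating one can occur at first order in the Fermi constant. A dimensional estimate compares $G_FF_\pi^2\,\Omega$ with $|\eps\chi|m_K^4$, and indicates that it is negligible for $\Omega\ll10^{-2}$~eV. This range includes the resonance, at about $2\times10^{-6}$~eV.

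Finally, we have calculated the admixture generated by propagation in vacuum. Matter along the path, including the axions of the cloud itself, is a separate source. So are the weak, C-violating corrections to the $\phi$ decay vertex, which lack the enhancement by $1/\Delta\lambda$. Because the $\phi$ has spin, such corrections can be linear in the curvature. The linear ones have zero mean in a squeezed vacuum, and average to zero over the period of a wave.

\section{Conclusions}
\label{sec:conclusions}

Gravitons do generate an $\omega$-effect in a pair of neutral kaons, although not through the one-graviton transition assumed in Ref.~\cite{MS}. The effect is tidal. The Bel--Robinson superenergy shifts the two-meson self-energy of $K_1$, and ordinary CP violation converts the shift into a $K_S$--$K_L$ transition. The difference between the superenergies seen by the two kaons then gives the state \eqref{eq:state}, with the coefficients \eqref{eq:main}. All the constants in these formulae are measured or calculated.

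The reduced state remains pure at this order, and the underlying theory conserves CPT. The effect is thus a form of refraction, and it does not signal an ill-defined CPT operator. It is far too small to be observed. An $\omega$ at the level accessible to $\phi$-factories could not be explained by the propagation of the kaons through astrophysical gravitons, squeezed or otherwise.

Two extensions remain. One is the next chiral order in $\chi$. The other is the calculation of $\mathsf C_J$ and $\mathsf C_P$, which are needed for non-collinear pairs of equal helicity at frequencies near the kaon splitting. The Pontryagin term is of particular interest, since it is CP-odd and can connect $K_1$ to $K_2$ without a factor of $\eps$.

\appendix

\section{The Self-Energy in a Plane Gravitational Wave}
\label{app:wave}

We derive Eq.~\eqref{eq:dSigma}. The intermediate result \eqref{eq:VV} is the representation of Ref.~\cite{HS}. We rederive it to allow unequal masses in the loop and to fix the normalisation.

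\subsection{Separation of the relative motion}

In Brinkmann coordinates a vacuum plane wave is
\begin{equation}
ds^2=-2\,du\,dw+\mathsf A_{ij}(u)\,x^ix^j\,du^2+dx^idx^i,\qquad\tr\mathsf A=0,\qquad i,j=1,2 .
\end{equation}
For a weak wave, $u=t-z$ and $\mathsf A_{ij}=\frac12\ddot h^{\rm TT}_{ij}$. A geodesic has a conserved momentum $p=m_K\,du/d\tau$, and $p/m_K$ is its Doppler factor. The transverse tidal field is $E_{ij}=-(p/m_K)^2\mathsf A_{ij}$, and $B\cdot B=E\cdot E$. Thus
\begin{equation}
\W=2\,(p/m_K)^4\,\tr\mathsf A^2=(p/m_K)^4\,(\ddot h_+^2+\ddot h_\times^2).
\label{eq:Wwave}
\end{equation}

For a mode $e^{-ipw}\psi(u,\mathbf x)$ of mass $m$, the Klein--Gordon equation is exactly
\begin{equation}
i\,\partial_u\psi=\Bigl[-\frac{\nabla^2}{2p}-\frac p2\,\mathsf A_{ij}x^ix^j+\frac{m^2}{2p}\Bigr]\psi .
\label{eq:Schr}
\end{equation}
This is a two-dimensional Schr\"odinger equation for a particle of mass $p$. Since $p>0$ is conserved, the wave creates no particles~\cite{Gibbons}. We expand each field as $\int_0^\infty\frac{dp}{2\pi}(2p)^{-1/2}[a_p(\mathbf x)e^{-ipw}+{\rm h.c.}]$, with $[a_p(\mathbf x),a^\dagger_{p'}(\mathbf x')]=2\pi\delta(p-p')\delta^2(\mathbf x-\mathbf x')$.

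A cubic coupling $g_{ab}$ turns a kaon of momentum $p$ into two mesons at the same transverse point, with momenta $p_a=\xi p$ and $p_b=(1-\xi)p$. The amplitude is $g_{ab}(8p\,p_ap_b)^{-1/2}$. For identical mesons we include the symmetry factor $\frac12$ in $g_{ab}^2$.

Set $\mathbf X=\xi\mathbf x_a+(1-\xi)\mathbf x_b$, $\mathbf r=\mathbf x_a-\mathbf x_b$ and $\mu=\xi(1-\xi)p$. The potential separates exactly,
\begin{equation}
p_a\,\mathbf x_a\mathsf A\mathbf x_a+p_b\,\mathbf x_b\mathsf A\mathbf x_b=p\,\mathbf X\mathsf A\mathbf X+\mu\,\mathbf r\mathsf A\mathbf r ,
\end{equation}
and so does the kinetic term. The centre of mass moves just as the kaon does. The loop therefore depends on the wave only through the amplitude for $\mathbf r$ to return to the origin after an interval $\sigma$ in $u$. For a quadratic Hamiltonian this amplitude is
\begin{equation}
\frac{\mu}{2\pi i\sqrt{\det J}}=\frac{\mu\,\Delta^{1/2}}{2\pi i\,\sigma},\qquad\Delta=\frac{\sigma^2}{\det J}.
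\end{equation}
Here $J$ solves $J''=\mathsf AJ$, with $J=0$ and $J'=\mathbf 1$ at $u-\sigma$, and is evaluated at $u$. The quantity $\Delta$ is the Van Vleck determinant.

Write the kaon wavefunction as $c(u)$ times a solution of Eq.~\eqref{eq:Schr}. Eliminating the two-meson amplitude gives
\begin{equation}
i\frac{dc}{du}=-i\int_0^p\frac{dp_a}{2\pi}\,\frac{g_{ab}^2}{8p\,p_ap_b}\int_0^\infty d\sigma\,\frac{\mu\,\Delta^{1/2}}{2\pi i\,\sigma}\,e^{-i\sigma\mathcal D_{ab}/2\mu}\,c(u-\sigma),
\end{equation}
with $s=m_K^2$ in $\mathcal D_{ab}$. At order $g_{ab}^2$ we may replace $c(u-\sigma)$ by $c(u)$. Then $i\,dc/du=\Sigma_{ab}\,c/2p$, or $i\,dc/d\tau=\Sigma_{ab}\,c/2m_K$, where
\begin{equation}
\Sigma_{ab}=-\frac{g_{ab}^2}{16\pi^2}\int_0^1d\xi\int_0^\infty\frac{d\sigma}\sigma\,\Delta^{1/2}\,
\exp\Bigl[-\frac{i\sigma}{2p}\Bigl(\frac{m_a^2}{\xi}+\frac{m_b^2}{1-\xi}-s-i0\Bigr)\Bigr].
\label{eq:VV}
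\end{equation}
For $\Delta=1$ this equals $(g_{ab}^2/16\pi^2)\int d\xi\,\ln\mathcal D_{ab}$, up to a divergent constant. Equation~\eqref{eq:L3} gives the total weights $\frac32g^2$, $\frac13g^2$ and $\frac1{18}g^2$ for the $\pi\pi$, $\pi\eta$ and $\eta\eta$ channels, which reproduces Eq.~\eqref{eq:Sigma}.

\subsection{Expansion in the curvature}

By the Gel'fand--Yaglom formula~\cite{GY}, $\det J/\sigma^2$ equals the functional determinant ${\rm Det}(1+G\mathsf A)$, where $G$ is the Dirichlet Green function of $-\partial_u^2$ on the interval. In the rescaled variable $\zeta\in[0,1]$, $G=\sigma\,k(\zeta,\zeta')$ with $k=\min(\zeta,\zeta')\,[1-\max(\zeta,\zeta')]$.

Expand $\ln{\rm Det}={\rm Tr}\,G\mathsf A-\frac12{\rm Tr}(G\mathsf A)^2+\cdots$. The first term vanishes because $\tr\mathsf A=0$. Hence
\begin{equation}
\Delta^{1/2}=1+\frac{\sigma^4}4\int_0^1\!d\zeta\int_0^1\!d\zeta'\,k(\zeta,\zeta')^2\,\tr\bigl[\mathsf A(u-\zeta\sigma)\,\mathsf A(u-\zeta'\sigma)\bigr]+O(\mathsf A^3).
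\end{equation}
The factor $\sigma^4$ removes the ultraviolet divergence.

Now put $\mathsf A=\sum_n\mathsf A_ne^{-i\Omega_nu}$. Inside Eq.~\eqref{eq:VV}, a factor $\sigma$ is equivalent to $-2ip\,\partial_s$, and a factor $e^{i\Omega\zeta\sigma}$ shifts $s$ by $2p\,\Omega\zeta$. Summing over the channels gives
\begin{equation}
\delta\Sigma=4p^4\sum_{n,n'}\tr(\mathsf A_n\mathsf A_{n'})\,e^{-i(\Omega_n+\Omega_{n'})u}
\int_0^1\!d\zeta\int_0^1\!d\zeta'\,k^2\;\Sigma''''\bigl(m_K^2+2p\,\Omega_n\zeta+2p\,\Omega_{n'}\zeta'\bigr).
\end{equation}
On the upper side of its cut, $\Sigma(s)$ is analytic near $s=m_K^2$. The nearest threshold is at $4m_\pi^2$. For $p|\Omega_n|\ll m_K^2-4m_\pi^2$ we may therefore set the argument to $m_K^2$, even though the kaon is unstable. Since
\begin{equation}
\int_0^1\!d\zeta\int_0^1\!d\zeta'\,k^2=\frac23\int_0^1d\zeta\,\zeta^3(1-\zeta)^2=\frac1{90},
\end{equation}
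we find $\delta\Sigma=\frac2{45}\,p^4\,\tr\mathsf A^2\;\Sigma''''(m_K^2)$. With Eq.~\eqref{eq:Wwave}, this is Eq.~\eqref{eq:dSigma}.

\section{The Cubic Weak Vertices}
\label{app:vertices}

The lowest-order octet interaction is proportional to $\tr(\lambda_6\,\partial_\mu U^\dagger\partial^\mu U)$, with $U=e^{i\Phi/F_\pi}$ and $\Phi=\lambda_a\phi_a$. Its coefficient is real in our phase convention. The weak mass term is removed by a constant chiral rotation~\cite{KMW}, which works in any metric. The cubic part of the interaction is proportional to
\begin{equation}
i\,\tr\bigl(\lambda_6\,[\partial_\mu\Phi\,\partial^\mu\Phi,\,\Phi]\bigr).
\label{eq:cubic}
\end{equation}

For scalar fields in any metric, integration by parts gives
\begin{equation}
\partial_\mu\phi_a\,\partial^\mu\phi_b\;\phi_c\simeq\tfrac12\bigl(\phi_a\phi_b\Box\phi_c-\phi_b\phi_c\Box\phi_a-\phi_a\phi_c\Box\phi_b\bigr).
\end{equation}
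A factor $\Box-m^2$ vanishes on an external line. On an internal line it contracts the propagator to a point and turns the bubble into a tadpole. We may therefore replace $\Box\phi_c$ by $m_c^2\phi_c$, and Eq.~\eqref{eq:cubic} becomes
\begin{equation}
i\,\tr\Bigl(\lambda_6\,\bigl[\Phi^2,\,\textstyle\sum_cm_c^2\lambda_c\phi_c\bigr]\Bigr)=-4\mathcal V,\qquad
\mathcal V=\displaystyle\sum_{c,e}f_{c6e}\,m_c^2\,\phi_c\,q_e,\qquad q_e=d_{abe}\,\phi_a\phi_b .
\end{equation}
Inserting the structure constants,
\begin{equation}
\mathcal V=\frac{m_\pi^2}2\bigl(\phi_1q_5-\phi_2q_4-\phi_3q_7\bigr)
+\frac{m_K^2}2\bigl(\phi_4q_2-\phi_5q_1+\phi_7q_3-\sqrt3\,\phi_7q_8\bigr)
+\frac{\sqrt3\,m_\eta^2}2\,\bigl(\phi_8q_7\bigr).
\end{equation}

The neutral kaons are $\phi_7=K_1$ and $\phi_6=K_2$. In each of the three brackets, all terms with $K_2$ or with three kaons cancel. The remaining terms that contain a neutral kaon are, respectively,
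\begin{equation}
K_1\Bigl(\vec\pi^{\,2}+\frac{\pi^0\eta}{\sqrt3}\Bigr),\qquad
K_1\Bigl(-\vec\pi^{\,2}+\frac{2\pi^0\eta}{\sqrt3}+\eta^2\Bigr),\qquad
-K_1\Bigl(\pi^0\eta+\frac{\eta^2}{\sqrt3}\Bigr).
\end{equation}
With the lowest-order relation $3m_\eta^2=4m_K^2-m_\pi^2$, their contribution to $\mathcal V$ is
\begin{equation}
-\frac12\,(m_K^2-m_\pi^2)\,K_1\Bigl(\vec\pi^{\,2}+\frac2{\sqrt3}\,\pi^0\eta+\frac13\,\eta^2\Bigr),
\end{equation}
which is Eq.~\eqref{eq:L3}.

\section{The Loop Integrals}
\label{app:integrals}

Above the two-pion threshold, let $\beta=\sqrt{1-4m_\pi^2/s}$ and
\begin{equation}
\ell=\ln\frac{1+\beta}{1-\beta}-i\pi,\qquad y=\frac{1-\beta^2}{\beta^2}.
\end{equation}
The standard bubble function is $f(s)=-\int_0^1d\xi\,\ln(\mathcal D_{\pi\pi}/m_\pi^2)=2-\beta\ell$. By Eq.~\eqref{eq:Iab}, $6I_{\pi\pi}=s^4f''''(s)$.

We have $s\,\partial_s\beta=\beta y/2$, $s\,\partial_sy=-y(1+y)$ and $s\,\partial_s\ell=1/\beta$. Hence $s^nf^{(n)}=P_n(y)\,\beta\ell+T_n(y)$, where
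\begin{equation}
P_{n+1}=\Bigl(\frac y2-n\Bigr)P_n-y(1+y)P_n',\qquad
T_{n+1}=P_n-nT_n-y(1+y)T_n' .
\end{equation}
Starting from $P_0=-1$ and $T_0=2$,
\begin{align}
P_1&=-\tfrac12y,& T_1&=-1,\nonumber\\
P_2&=y+\tfrac14y^2,& T_2&=1-\tfrac12y,\nonumber\\
P_3&=-3y-\tfrac32y^2-\tfrac38y^3,& T_3&=-2+\tfrac52y+\tfrac34y^2 .
\end{align}
One more step gives
\begin{equation}
6I_{\pi\pi}=\Bigl(12y+9y^2+\frac92y^3+\frac{15}{16}y^4\Bigr)\beta\ell+6-13y-\frac{31}4y^2-\frac{15}8y^3 .
\label{eq:Ipipi}
\end{equation}
There are two simple checks. For $m_\pi\to0$ this gives $I_{\pi\pi}=1$. Continued to $s\to0$, where $y\to-1$ and $\beta\ell\to2$, it gives zero. Both limits agree with the integral in Eq.~\eqref{eq:Iab}.

At the physical masses $\beta=0.8321$, $y=0.4444$ and $\ell=2.390-i\pi$, so that
\begin{equation}
I_{\pi\pi}=2.254-3.285\,i .
\end{equation}
The other two channels are closed, and their integrands are real and positive. We use the lowest-order mass $m_\eta=569$~MeV. The integrand of $I_{\pi\eta}$ is at most $[(m_\pi+m_\eta)^2/m_K^2-1]^{-4}=0.93$, and a simple quadrature gives $I_{\pi\eta}\simeq0.24$. Similarly $I_{\eta\eta}<(4m_\eta^2/m_K^2-1)^{-4}\simeq3\times10^{-3}$. Together these channels add $0.05$ to the bracket in Eq.~\eqref{eq:chi}.

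\end{document}
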